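\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Rad}{\mathcal R}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine when the gain operator of the three-dimensional Boltzmann equation with cross-section $|u|^\gamma$ maps $\jb v^{-l}L^p\times\jb v^{-m}L^q$ to $\jb v^{-k}L^r$. For $-3<\gamma\le1$, which includes hard spheres, we give necessary and sufficient conditions for all $1\le p,q,r\le\infty$ and $k,l,m\ge0$, with every endpoint decided. For $\gamma>1$ we do the same when $1/p+1/q\le1+1/r$; for the other exponents we leave open only the cases of equality in three explicit inequalities. In particular we find the exact range of the moment-preserving Young's inequality of Ampatzoglou and L\'eger. The proof views a collision as a right triangle and rests on estimates for the Radon transform.
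\end{abstract}

\title[Sharp weighted inequalities for the gain operator]{The sharp range of weighted Young's inequalities for the Boltzmann gain operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem setup and goal of this paper}
The density of a rarefied gas evolves according to the Boltzmann equation $\partial_tf+v\cdot\nabla_xf=Q(f,f)$. Two particles with velocities $v,v_1\in\R^3$ and relative velocity $u=v-v_1$ leave a collision with velocities
\[
v^*=\frac{v+v_1}2-\frac{|u|}2\sigma,\qquad v_1^*=\frac{v+v_1}2+\frac{|u|}2\sigma,\qquad\sigma\in\Sp^2,
\]
at the rate $|u|^\gamma b(\hat u\cdot\sigma)$. Hard spheres correspond to $\gamma=1$, $b=1$, and Maxwell molecules to $\gamma=0$. We assume that $\gamma>-3$ and that $b$ is even and lies between two positive constants. The lower bound on $b$ is used only for counterexamples. The operator $Q$ then splits into a gain term and a loss term, and we study the first.

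\subsubsection*{The bilinear operator}
As in \cite{AL}, we assign the first argument to the slower particle:
\[
Q^+(f,g)(v)=2\int_{\R^3\times\Sp^2}|u|^\gamma b(\hat u\cdot\sigma)f(v^*)g(v_1^*)\one_{|v^*|<|v_1^*|}\,d\sigma\,dv_1 .
\]
The usual bilinear gain operator is $\frac12(Q^+(f,g)+Q^+(g,f))$. By positivity it is bounded exactly when both terms are, so our results cover it as well. Our goal is to decide for which $1\le p,q,r\le\infty$ and $k,l,m\ge0$ one has
\begin{equation}\label{main}
\|\jb v^kQ^+(f,g)\|_{L^r}\lesssim\|\jb v^lf\|_{L^p}\|\jb v^mg\|_{L^q}.
\end{equation}
The estimate is called moment-preserving when $m=k$.

\subsubsection*{Related literature}
Convolution inequalities for $Q^+$ go back to Gustafsson \cite{Gu}. The link with Radon transforms was exploited by Lions \cite{Li} and Wennberg \cite{We} to prove smoothing estimates. Alonso and Carneiro \cite{AC} and Alonso, Carneiro and Gamba \cite{ACG} proved Young's inequalities which, for $\gamma>0$, lose $\gamma$ moments. For $\gamma<0$, inequalities of Hardy--Littlewood--Sobolev type appear in \cite{ACG} and in the recent work of Chou, He, Jiang and Spector \cite[Proposition 2.5]{CHJS}.

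Two works avoid the loss of moments for hard potentials. He, Jiang, Kuo and Liang \cite{HJKL} treat $0\le\gamma\le1$ under the relation $\frac1p+\frac1q=1+\frac\gamma3+\frac1r$, with $\frac\gamma6\le\frac1r\le1-\frac{5\gamma}6$. For hard spheres this means $r=6$. (Theorem 1.1 of the arXiv version of \cite{HJKL} omits the restriction $\max(\frac1p,\frac1q)-\frac1r<\frac23$, which we show to be necessary in that setting.) Ampatzoglou and L\'eger \cite{AL} work under Young's relation $\frac1p+\frac1q=1+\frac1r$ and prove \eqref{main} for $0<\gamma<2$ when
\begin{equation}\label{ALrange}
p,q<3,\qquad\gamma\le2/p',\qquad m=k\ge l>2/p',\qquad k>1/q'.
\end{equation}
They suggest that these conditions are probably optimal, at least for their method. We show that the true range is larger and we find it.

\subsection{Heuristics}
The points $v^*,v,v_1^*$ form a triangle with a right angle at $v$. Suppose that they have sizes $X\le Z\le R$ respectively, and put $U=R/Z$, $W=Z/X$. If we test \eqref{main} on functions spread evenly at these scales, the quotient of the two sides is a monomial $X^{-\eta}U^{-\mu}W^{-\nu}$. Concentrating the functions near planes, spheres or lines can increase the quotient by further powers of $U$ and $W$. One relevant configuration has $|v|\approx|v_1^*|^{1/2}$, which is the source of the terms $2\gamma$ in Theorem \ref{young}(iv) below.

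For upper bounds we fix one vertex of the triangle. The other two then interact through a Radon transform. This gives eight basic estimates, and interpolating between them matches the examples.

At an endpoint, infinitely many scales contribute equally. Their sum may diverge if the same functions are extremal at all scales. When the extremal functions change shape with the scale, we detect the change by mixed norms and sum by almost orthogonality.

\subsection{Main results}
We begin with the exact form of the theorem of \cite{AL}.

\begin{theorem}\label{young}
Let $\gamma\ge0$, $\frac1p+\frac1q=1+\frac1r$, $m=k\ge0$ and $l\ge0$. Then \eqref{main} holds if and only if
\begin{enumerate}
\item[(i)] $p,q\le3$, and if $\max(p,q)=3$ then $\min(p,q)>1$, $r<\infty$ and $\gamma>0$;
\item[(ii)] $\gamma\le\min\big(\frac3{p'},\frac2q,\frac2{r'},1+\frac1p\big)$;
\item[(iii)] $l\ge\gamma$, with strict inequality if $\gamma=\frac3{p'}>0$;
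\item[(iv)] $k>\gamma+1-\frac3q$ and $k\ge2\gamma+\max\big(1-\frac5q+\frac1r,\ \frac2r-\frac4q\big)$.
\end{enumerate}
\end{theorem}

This is a special case of a result for all exponents. Put
\begin{gather*}
\alpha=\frac1{p'},\qquad\beta=\frac1{q'},\qquad\rho=\frac1r,\qquad\Sigma=\alpha+\beta+\rho,\qquad\kappa=\gamma+3(\Sigma-1),\\
\mu=m-\gamma+2-3\beta,\qquad\nu=\mu-k+1-3\rho,\qquad\eta=\nu+l-3\alpha,\\
\lambda_0=\max(0,1-3\beta-\rho,1-\beta-3\rho),\qquad\lambda=\max(\lambda_0,2-4\beta-4\rho),\\
\lambda_1=\max(0,1-2\beta-\rho,1-\beta-2\rho).
\end{gather*}
Young's relation is $\Sigma=1$. Consider the inequalities
\begin{gather}
\kappa\ge0,\qquad\alpha+\rho\ge\tfrac13,\qquad\beta+\rho\ge\tfrac13,\qquad3\alpha+3\beta+\rho\ge1,\tag{A}\\
\eta\ge0,\qquad\mu>0,\qquad\nu\ge\lambda,\qquad\mu+\nu\ge\lambda_1,\tag{B}\\
2\alpha+\beta+2\rho\ge1,\qquad\alpha+2\beta+2\rho\ge1,\qquad\mu+\alpha+2\beta+\rho\ge1,\tag{C}
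\end{gather}
and the following endpoint conditions, together called (E).
\begin{enumerate}
\item[(E1)] If $\alpha+\rho=\frac13$ then $\alpha\rho\kappa>0$. If $\beta+\rho=\frac13$ then $\beta\rho\kappa>0$.
\item[(E2)] If $\kappa=0$ and $\Sigma>1$ then $\alpha\beta\rho>0$.
\item[(E3)] If $\nu=0$ then $\beta+\rho\le1$. If $\nu=\eta=0$ then $\alpha=0$.
\item[(E4)] If $\eta=0$ then $\Sigma\le2$. If in addition either $k=\rho=0$, or $\beta\rho=0$ and $\nu=\lambda$, then $\Sigma\le1$.
\end{enumerate}

\begin{theorem}\label{general}
Let $\gamma>-3$, $1\le p,q,r\le\infty$ and $k,l,m\ge0$.
\begin{enumerate}
\item[(a)] If $\gamma\le1$ or $\Sigma\ge1$, then \eqref{main} holds if and only if {\rm(A)}, {\rm(B)} and {\rm(E)} hold.
\item[(b)] In all cases {\rm(A)}, {\rm(B)}, {\rm(C)} and {\rm(E)} are necessary for \eqref{main}. They are sufficient if the three inequalities in {\rm(C)} are strict.
\end{enumerate}
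\end{theorem}

\begin{remark}
For hard spheres, \eqref{ALrange} requires $2\le p<3$, while Theorem \ref{young} allows $\frac32\le p\le3$ with $q\le2\le r$. For $(p,q,r)=(2,2,\infty)$ the estimate holds exactly when $l\ge1$ and $k>\frac12$. Without weights, the hard-sphere gain operator maps $L^p\times L^q$ to $L^r$ exactly when $\frac1p+\frac1q=\frac43+\frac1r$, $p,q<\frac32$ and $r\ge2$. For $\gamma=0$, Theorem \ref{young} shows that the range $p,q<3$ obtained in \cite{AL} for Maxwell molecules is sharp.
\end{remark}

\begin{remark}
The condition $\nu\ge\lambda$ bounds the gain of moments:
\[
k-m\le\min\Big(\frac3q-\frac3r,\ \frac2q,\ \frac2{r'},\ 1+\frac1{q'}+\frac1r\Big)-\gamma\le\frac32-\gamma .
\]
For $\gamma\ge0$ the value $\frac32-\gamma$ is attained at $(p,q,r)=(2,\frac43,4)$ with large $k,l$. No moment-preserving estimate exists for $\gamma>\frac32$.
\end{remark}

\begin{remark}
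We do not decide the cases in which one of the inequalities (C) is an equality and all the other conditions hold. They occur only when $\gamma>1$ and $\Sigma<1$.
\end{remark}

\subsection*{Organization of the paper}
Section \ref{tools} contains the basic estimates and a summation lemma. Section \ref{nec} proves necessity. Section \ref{weightless} treats the estimates without weights. Section \ref{weights} adds the weights and completes the proofs.

\subsection*{Notation}
We write $\jb v=(1+|v|^2)^{1/2}$, $\hat v=v/|v|$, $a_+=\max(a,0)$ and $M=\min(\beta,\rho)$. The symbols $\lesssim,\approx$ hide constants depending only on the exponents, and $\eps>0$ is a small constant of the same kind. All functions and kernels are nonnegative and Borel. When a dyadic number is used as an index, we identify it with its base-2 logarithm.

\section{Technical toolbox}\label{tools}

\subsection{The right-angle form}
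We may take $b=1$. Write $x=v^*$, $y=v_1^*$, $z=v$, and $s=|x-z|$, $t=|y-z|$, so that $|x-y|^2=s^2+t^2$. With $\delta_0$ the Dirac mass, let
\[
d\Gamma=\delta_0\big((x-z)\cdot(y-z)\big)\,dx\,dy\,dz=\frac{dA(x)}t\,dy\,dz=\frac{dA(y)}s\,dx\,dz=\frac{dA(z)}{|x-y|}\,dx\,dy .
\]
Here $dA$ is area on a plane through $z$ in the first two expressions, and on the sphere with diameter $[x,y]$ in the last. This is Carleman's representation \cite{Ca}. For $P=(\alpha,\beta,\rho)\in[0,1]^3$, let $\|K\|_P$ be the best constant in
\[
\int K(x,y,z)f(x)g(y)h(z)\,d\Gamma\le\|K\|_P\|f\|_p\|g\|_q\|h\|_{r'} .
\]
By the pre-post collisional change of variables and duality, \eqref{main} is equivalent to
\[
\|\K\|_P<\infty,\qquad\K=\jb x^{-l}\jb y^{-m}\jb z^k|x-y|^{\gamma-1}\one_{|x|<|y|}.
\]
If the $w_i\ge0$ sum to $1$, and if $K$ is supported in $E\times F\times G$ and $P_0=(\alpha_0,\beta_0,\rho_0)\le P$ coordinatewise, H\"older's inequality gives
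\begin{equation}\label{holder}
\Big\|\prod K_i^{w_i}\Big\|_{\sum w_iP_i}\le\prod\|K_i\|_{P_i}^{w_i},\qquad
\|K\|_P\le|E|^{\alpha-\alpha_0}|F|^{\beta-\beta_0}|G|^{\rho-\rho_0}\|K\|_{P_0}.
\end{equation}
For the first bound, write $f=\prod(f^{p/p_i})^{w_i}$ and likewise for $g,h$. If a coordinate of $P$ vanishes, the corresponding function is in $L^1$. It then suffices to \emph{freeze} its variable and prove a uniform bilinear estimate.

\subsection{Estimates for the Radon transform}
Let $\Rad\phi(\omega,a)=\int_{\R^n}\phi(y)\delta_0(\omega\cdot y-a)\,dy$ for $\omega\in\Sp^{n-1}$, $a\in\R$. Oberlin and Stein \cite{OS} proved that
\begin{equation}\label{OS}
\|\Rad\phi\|_{L^{q'}_\omega L^r_a}\lesssim\|\phi\|_q,\qquad1\le q<\frac n{n-1},\quad\frac1r=1-\frac n{q'} .
\end{equation}
In particular $\Rad:L^{3/2}\to L^3$ for $n=2$, and $\Rad:L^{4/3}\to L^4$ for $n=3$.

\begin{lemma}\label{trace}
Let $\phi$ be supported in a ball of radius $X$ in $\R^3$ and in $\{|y|\ge S\}$, where $S\ge4|a|$. Then $\|\Rad\phi(\cdot,a)\|_{L^3(\Sp^2)}\lesssim(X/S)^{1/3}\|\phi\|_{3/2}$.
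\end{lemma}
\begin{proof}
After splitting $\phi$ in three, we may assume $|y_3|\ge S/2$ on its support. With $\phi_c=\phi(\cdot,c)$ and $\omega=(\omega',\omega_3)$,
\[
\Rad\phi(\omega,a)=\int|\omega'|^{-1}\Rad\phi_c(\widehat{\omega'},a')\,dc,\qquad a'=\frac{a-c\omega_3}{|\omega'|},\qquad\Big|\frac{\partial a'}{\partial\omega_3}\Big|=\frac{|a\omega_3-c|}{|\omega'|^3}\ge\frac S{4|\omega'|^3}.
\]
Since $d\omega=d\widehat{\omega'}\,d\omega_3$, the planar case of \eqref{OS} bounds the $L^3(\Sp^2)$ norm of the integrand by $CS^{-1/3}\|\phi_c\|_{3/2}$. Now use H\"older's inequality in $c$, which ranges over an interval of length $2X$.
\end{proof}

\begin{lemma}\label{table}
Let $B$ be a ball of radius $X\lesssim S$ and $K=\one_{x\in B}\one_{s\approx S}\one_{t\approx T}$. Then $\|K\|_{P_i}$ is bounded by a constant times the quantity below.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll|ll}
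P_1=(1,0,0)&X^2/T&P_5=(\frac14,0,\frac14)&T^{-1/2}\\
P_2=(0,1,0)&T^2/S&P_6=(\frac13,\frac13,0)&(X/S)^{1/3}\\
P_3=(0,0,1)&\min(S,T)^2/\max(S,T)&P_7=(0,\frac13,\frac13)&1,\text{ if }S\lesssim T\\
P_4=(0,\frac14,\frac14)&S^{-1/2}&P_8=(\frac13,0,\frac13)&(X/S)^{1/3},\text{ on }\{s\ge4t\}
\end{array}
\]
If $X=S$, the factor $\one_{x\in B}$ may be omitted.
\end{lemma}
\begin{proof}
The first three bounds follow from the three expressions for $d\Gamma$. If we freeze $x$ and translate it to $0$, the form becomes $\int h(z)|z|^{-1}\Rad g(\hat z,|z|)\,dz$. The bound at $P_4$ follows from \eqref{OS} in polar coordinates. The bound at $P_7$ follows on $\{t\ge4s\}$ from Lemma \ref{trace} for each fixed $|z|$. On $\{t<4s\}$ we have $T\approx S$, and it follows from $P_4$ and H\"older's inequality. Freezing $y$ gives $P_5$ and $P_8$ in the same way. If we freeze $z=0$, the form becomes $\int g(y)|y|^{-1}\Rad f(\hat y,0)\,dy$, and Lemma \ref{trace} gives $P_6$. The ball $B$ was used only to confine $x$ at scale $X$ once another variable is frozen, which $s\approx S$ also does when $X=S$.
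\end{proof}

\subsection{Separated families}
Let $1\le r<\infty$. We call functions $F_j$, indexed by a subset of $\mathbb Z^n$, \emph{separated} in $L^r$ if
\[
\|\min(F_i,F_j)\|_r\lesssim2^{-\eps|i-j|}\qquad\text{for all }i,j,\text{ including }i=j.
\]
Positive operators $L_j:L^q\to L^r$ are separated if the functions $L_jg_j$ are, uniformly for $\|g_j\|_q\le1$. We use three consequences of H\"older's inequality.
\begin{enumerate}
\item[(S1)] Suppose $\|F_j\|_{\mathcal X_\pm}\lesssim2^{\pm\ell(j)}$, where $\mathcal X_\pm$ are (mixed) Lebesgue spaces whose reciprocal exponents average to $1/r$. Then $\|\min(F_i,F_j)\|_r\le\|(F_iF_j)^{1/2}\|_r\lesssim2^{-|\ell(i)-\ell(j)|/2}$. Having this for $n$ independent linear forms $\ell$ gives separation.
\item[(S2)] If $\Delta_j\ge1$, the $F_j/\Delta_j$ are separated, and $\|F_j\|_r\lesssim\Delta_j^{-\eps}$, then the $F_j$ are separated.
\item[(S3)] If $F_j\le H_j^\vartheta G_j^{1-\vartheta}$ with $0\le\vartheta<1$ and $\|H_j\|_r\lesssim1$, then $\|\min(F_i,F_j)\|_r\lesssim\|\min(G_i,G_j)\|_r^{1-\vartheta}$.
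\end{enumerate}
Part (a) of the next lemma is a standard device, and part (b) is an analogue of the Cotlar--Stein lemma for positive operators.

\begin{lemma}\label{cotlar}
{\rm(a)} If the $F_j$ are separated in $L^r$, then $\|\sum c_jF_j\|_r\lesssim\|c\|_{\ell^r}$.

{\rm(b)} Let $1<q<r<\infty$. If the $L_j:L^q\to L^r$ and their adjoints $L_j^*:L^{r'}\to L^{q'}$ are both separated, then $\sum L_j$ is bounded.
\end{lemma}
\begin{proof}
(a) Take $c_j\ge0$ and an integer $N\ge r$. Then $(\sum c_jF_j)^r\le\sum_{j_1,\dots,j_N}\prod_i(c_{j_i}F_{j_i})^{r/N}$. Bounding the smallest factor by a minimum and using H\"older's inequality,
\[
\int\prod_iF_{j_i}^{r/N}\lesssim2^{-\eps\operatorname{diam}\{j_1,\dots,j_N\}}.
\]
Since $\prod_ic_{j_i}^{r/N}\le\sum_ic_{j_i}^r$, the claim follows by summation.

(b) Let $\|g\|_q=1$ and $d_j=\|L_jg\|_r$; discard the indices with $d_j=0$. Part (a) for the adjoints and duality give $\sum d_j^q\lesssim1$. The norm $\|(L_ig\,L_jg)^{1/2}\|_r$ is at most $(d_id_j)^{1/2}$, and by separation it is also $\lesssim2^{-\eps|i-j|}$. Take the geometric mean of these bounds with weights $q/r$ and $1-q/r$. It shows that the functions $d_j^{-q/r}L_jg$ are separated. Now apply (a) with $c_j=d_j^{q/r}$.
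\end{proof}

\section{Necessary conditions}\label{nec}
In this section we assume \eqref{main} and prove (A), (B), (C) and (E).

Given $x\ne y$ in the unit ball, one of the six vectors $v_0=\pm10e_i$ satisfies $|x+v_0|<|y+v_0|$. Since $\Gamma$ is invariant under translations and homogeneous under dilations, we obtain
\begin{equation}\label{local}
\big\||x-y|^{\gamma-1}\one_{x,y,z\in B}\big\|_P<\infty\qquad\text{for every ball }B.
\end{equation}
This statement is symmetric in $\alpha$ and $\beta$, so the same is true of its consequences.

\subsection{The examples}
Let $S,T,\Delta>0$, and let $\mathbf x,\mathbf y,\mathbf z$ be triples of positive numbers with $\mathbf x_i,\mathbf z_i\le S$, with $\mathbf y_i,\mathbf z_i\le T$, and with
\[
S\mathbf y_1=\Delta,\qquad S\mathbf z_1,\ T\mathbf x_2,\ T\mathbf z_2,\ \max(\mathbf x_3,\mathbf z_3)\max(\mathbf y_3,\mathbf z_3)\le\Delta .
\]
Let $E,F,G$ be the boxes centered at $0$, $(S,T,0)$, $(S,0,0)$ with half-sides $10^{-3}\mathbf x_i$, $10^{-3}\mathbf y_i$, $10^{-3}\mathbf z_i$, except that the first half-side of $F$ is $10^{-2}\mathbf y_1$. On their product $s\approx S$, $t\approx T$ and $|x|<|y|$. If tildes denote displacements from the centers, $(z-x)\cdot(y-z)$ equals
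\[
(S+\tilde z_1-\tilde x_1)(\tilde y_1-\tilde z_1)+(\tilde z_2-\tilde x_2)(T+\tilde y_2-\tilde z_2)+(\tilde z_3-\tilde x_3)(\tilde y_3-\tilde z_3).
\]
For any admissible values of the other eight coordinates, this vanishes at some $|\tilde y_1|\le10^{-2}\mathbf y_1$. Therefore
\begin{equation}\label{lower}
\Gamma(E\times F\times G)\gtrsim|E||F||G|/\Delta,
\end{equation}
and this remains true if $E$ and $G$ are replaced by subsets. Testing a kernel $K$ on the indicators of these sets gives a quotient $\gtrsim|E|^\alpha|F|^\beta|G|^\rho\Delta^{-1}\inf K$.

Let $X\le Z\le R$, $U=R/Z$ and $W=Z/X$. We use the following choices, of which the second is of Knapp type.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c|c|c}
&\text{scales}&S,T&\mathbf x&\mathbf y&\mathbf z&\Delta&\theta\\\hline
1&&Z,R&(X,X,X)&(R,R,R)&(Z,Z,Z)&RZ&0\\
2&X=Z&Z,R&(Z,\frac ZU,Z)&(Z,R,Z)&(Z,\frac ZU,Z)&Z^2&\\
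3&Z=R&R,R&(X,X,X)&(X,R,R)&(X,X,X)&RX&1-\beta-3\rho\\
4&X=1,\ R=Z^2&Z,R&(1,1,1)&(Z,R,R)&(Z,1,1)&R&1-\beta-2\rho\\
5&X=1,\ R=Z^2&Z,R&(1,1,1)&(Z,R,Z)&(Z,1,Z)&R&1-2\beta-\rho\\
6&X=1,\ Z=R&R,1&(1,1,1)&(\frac1R,1,1)&(\frac1R,1,1)&1&2-4\beta-4\rho
\end{array}
\]
Example 7 has $Z=R\ge100X$, $E=B(0,X)$ and $F=B(Re_1,X)$. The set $G$ is the part in $\{|z|\ge R/2\}$ of the $2X$-neighborhood of the sphere with diameter $[0,Re_1]$. The last expression for $d\Gamma$ gives \eqref{lower} with $\Delta=RX$, also for subsets of $E$ and $F$. For this example put $\theta=1-3\beta-\rho$.

In \eqref{local}, Example 1 with $X=Z$, Example 2 with $R=1$, and Example 7 with $R=1$ give the quotients
\[
Z^{3\alpha+3\rho-1}R^{\gamma-2+3\beta},\qquad Z^{4\alpha+2\beta+4\rho-2},\qquad X^{3\alpha+3\beta+\rho-1}.
\]
With the symmetry, these prove (A) and the first two inequalities of (C).

Now take $X\ge1$ and test $\K$. Example 2 with $Z=1$ gives $R^{1-\alpha-2\beta-\rho-\mu}$, which completes (C). The other examples give $X^{-\eta}U^{-\mu}W^{\theta-\nu}$. This proves (B) with $\mu\ge0$ in place of $\mu>0$.

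\subsection{The endpoints}
Suppose that $N$ examples $(E_j,F_j,G_j)$ all have quotient $\gtrsim1$. We say that $E$ \emph{moves} if the $E_j$ are disjoint, or if their measures grow geometrically and $p<\infty$. In that case we take $f=\sum_j|E_j|^{-1/p}\one_{E_j}$, whose norm is $\lesssim N^{1/p}$. We say that $E$ is \emph{fixed} if the $E_j$ lie in one set of comparable measure, and take $f$ to be its normalized indicator. We treat $F$ and $G$ in the same way. If each of the three moves or is fixed, and at least one moves, the form is $\gtrsim N$. Letting $N\to\infty$, we find that \emph{the reciprocal exponents of the moving sets add up to at least $1$}.

Concentric sets whose exponent is $1$ can be fixed, when \eqref{lower} allows subsets, by using the smallest of them throughout. Concentric sets $E_j$ can be made to move by passing to $E_j\setminus E_{j-1}$.

\emph{Condition} (E1). Let $\alpha+\rho=\frac13$. Use Example 1 in \eqref{local} with $X=Z=2^{-j}$ and $R=1$, so that $F$ is fixed. If $\alpha=0$, fix $E$. Only $G$ moves, so $\rho=0$, a contradiction. If $\rho=0$, translate the examples to make the $G_j$ concentric, fix $G$, and conclude in the same way. If $\kappa=0$, take $X=Z=2^{-N}$ and $R=2^{-j}$. Only $F$ moves, so $\beta=0$, which contradicts (C). The other half follows by symmetry.

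\emph{Condition} (E2). Let $\kappa=0$ and take $X=Z=R=2^{-j}$. If $\alpha=0$ or $\rho=0$, fix $E$ or $G$ as above. The other two sets move, so $\Sigma\le1$. The case $\beta=0$ is symmetric.

\emph{The inequality $\mu>0$.} From now on we test $\K$. If $\mu=0$, use Example 1 with $X=Z=1$ and $R=2^j$. Only $F$ moves, so $\beta=0$. But then $\nu\ge1-\rho$ and $\rho\ge\frac13$, so $\mu=\nu+k+3\rho-1>0$.

\emph{Condition} (E3). If $\nu=0$, Example 1 with $X=1$ and $Z=R=2^j$ moves $F$ and $G$, so $\beta+\rho\le1$. If also $\eta=0$, the choice $X=2^j$, $Z=R=2^N$ moves only $E$, so $\alpha=0$.

\emph{Condition} (E4). Let $\eta=0$. Example 1 with $X=Z=R/2=2^j$ moves all three sets, so $\Sigma\le2$. If $k=\rho=0$, translate it by $-Ze_1$, which preserves $|x|<|y|$, and fix $G$. This gives $\Sigma\le1$.

Finally let $\beta\rho=0$ and $\nu=\lambda$, so that $\nu=1-\beta-\rho$. If $\nu=0$, then $\Sigma=1$ by (E3). Otherwise take $X=2^j$ and $R=100\cdot2^N$. If $\rho=0$, use Example 3 with $G$ fixed. If $\beta=0$, use Example 7 with $F$ fixed. The other two sets move, so $\Sigma\le1$.

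\section{Weightless estimates}\label{weightless}

\subsection{Estimates at fixed scales}
In this subsection $K$ is the kernel of Lemma \ref{table} and $W=S/X$. The letters $\mu,\nu$ denote arbitrary nonnegative numbers.

\begin{proposition}\label{block}
Assume $3\alpha+3\beta+\rho\ge1$, {\rm(C)}, $\nu\ge\lambda_0$ and $\mu+\nu\ge\lambda_1$. If $U=T/S\gtrsim1$, then
\[
\|K\|_P\lesssim X^{3\alpha}S^{3\rho-1}T^{3\beta-1}\,U^\mu W^\nu .
\]
\end{proposition}
\begin{proof}
Divide $\|K\|_P$ by $X^{3\alpha}S^{3\rho-1}T^{3\beta-1}$. By \eqref{holder} the quotient is log-convex in $P$, and nonincreasing in $P$ up to constants. At $P_1,\dots,P_7$ it is bounded by
\begin{equation}\label{costs}
W,\quad1,\quad1,\quad U^{1/4},\quad U^{1/2}W^{3/4},\quad W^{2/3},\quad1 .
\end{equation}
With $D=1-\Sigma$, the hypotheses give
\[
D\le\min(2\alpha+2\beta,\ \alpha+\rho,\ \beta+\rho,\ \beta+\mu),\qquad\nu-\alpha\ge\max(D-2M,\ D-M-\mu).
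\]
If $\beta\le\rho$, put $w_5=(D/2-\beta)_+$ and $w_6=0$. If $\beta>\rho$, put $w_5=0$ and $w_6=\max(0,D-2\rho,D-\rho-\mu)$. In both cases
\[
2w_5+w_6\le(\nu-\alpha)_+,\quad w_5+w_6\le\alpha,\quad2w_5\le\mu,\quad w_5\le\rho-M,\quad w_6\le\beta-M .
\]
Hence the following numbers are nonnegative:
\begin{gather*}
w_1=\min(\alpha,\nu)-w_5-w_6,\qquad w_2=\beta-M-w_6,\qquad w_3=\rho-M-w_5,\\
w_4=\min(M,\mu-2w_5),\qquad w_7=M-w_4 .
\end{gather*}
Give $P_1,\dots,P_7$ the weights $w_1,w_2,w_3,4w_4,4w_5,3w_6,3w_7$. The weighted sum of the points is $(\min(\alpha,\nu),\beta,\rho)\le P$. The weighted product of \eqref{costs} is $U^{w_4+2w_5}W^{\min(\alpha,\nu)+2w_5+w_6}\lesssim U^\mu W^\nu$. The total weight is
\[
\min(\alpha,\nu)+\beta+\rho+\min(2M+2w_5+w_6,\ M+\mu+w_6).
\]
It is at least $1$. If $\nu\le\alpha$, this follows from the hypotheses on $\nu$. If $\nu>\alpha$, it follows because the last minimum is at least $D$. Dividing the weights by their total only lowers the point and the cost, which finishes the proof.
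\end{proof}

\begin{proposition}\label{block2}
Assume $\frac13\le\beta+\rho\le1$, $3\alpha+3\beta+\rho\ge1$, and the first two inequalities of {\rm(C)}. Then
\[
\|K\one_{s\ge4t}\|_P\lesssim X^{3\alpha}S^{3\beta+3\rho-2}W^\lambda .
\]
\end{proposition}
\begin{proof}
Let $\tau=T/S\lesssim1$ and divide by $X^{3\alpha}S^{3\beta+3\rho-2}$. The bounds at $P_1,\dots,P_6,P_8$ become
\[
W/\tau,\quad\tau^2,\quad\tau^2,\quad1,\quad\tau^{-1/2}W^{3/4},\quad W^{2/3},\quad W^{2/3}.
\]
The hypotheses give $\lambda\le\min(3\alpha,1-\beta-\rho)$. They also show that $\lambda>2\alpha$ is possible only if $\lambda=1-3\beta-\rho$. Put
\begin{gather*}
w_4=\tfrac12(1-\beta-\rho-\lambda)\in[0,M],\qquad w_5=(\lambda-2\alpha)_+,\qquad w_6+w_8=(\lambda-\alpha)_+-2w_5\ge0,\\
w_1=\min(\alpha,\lambda)-w_5-w_6-w_8\ge0,\qquad w_2=\beta-w_4-w_6,\qquad w_3=\rho-w_4-w_5-w_8 .
\end{gather*}
The sum $w_2+w_3$ equals $\beta+\rho-2w_4$ if $\lambda\le\alpha$, and $\alpha+2\beta+2\rho-1+w_5$ otherwise, so it is nonnegative. We can therefore choose $w_6,w_8\ge0$ with $w_2,w_3\ge0$. (If $w_5>0$, then $w_4=\beta$ and we take $w_6=0$.)

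The weights $w_1,w_2,w_3,4w_4,4w_5,3w_6,3w_8$ sum to $1$ and give the point $(\min(\alpha,\lambda),\beta,\rho)\le P$. The resulting bound is $W^\lambda\tau^{\min(\lambda,2\alpha)+4\beta+4\rho-2}$, and the exponent of $\tau$ is nonnegative.
\end{proof}

\subsection{Summation over small scales}
For the rest of this section assume (A), (E1), (E2), and that the first two inequalities of (C) hold strictly. Put $\mu_0=(1-\alpha-2\beta-\rho)_+$.

\begin{lemma}\label{sumS}
If $B$ is a ball of radius $Y\lesssim T$, then
\[
\|\one_{x\in B}\one_{s\lesssim Y}\one_{t\approx T}\|_P\lesssim Y^{3\alpha+3\rho-1}T^{3\beta-1}(T/Y)^{\mu_0}.
\]
\end{lemma}
\begin{proof}
By scaling take $T=1$. Let $K_S$ be the part where $s\approx S$, for dyadic $S\lesssim Y$. Cover $B$ by $O((Y/S)^3)$ balls of radius $S$ with bounded overlap. On each, apply Proposition \ref{block} with $X=S$ and $(\mu,\nu)=(\mu_0,1)$. H\"older's inequality over the balls gives
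\[
\|K_S\|_P\lesssim(Y/S)^{3(\alpha+\rho-1)_+}S^{3\alpha+3\rho-1-\mu_0}.
\]
The total exponent of $S$ is $\min(2,\ 3\alpha+3\rho-1,\ 4\alpha+2\beta+4\rho-2)$. If $\alpha+\rho>\frac13$, it is positive and we can sum.

If $\alpha+\rho=\frac13$, then $\beta>\frac13$, $\mu_0=0$ and $1<p<r<\infty$. The bound $\|K_S\|_P\lesssim S^{3\alpha+3\rho-1}$ then persists under small changes of $\alpha$ or $\rho$. Fix $g$, and regard the $K_S$ as operators acting on $f$. By (S1), they and their adjoints are separated, and Lemma \ref{cotlar}(b) applies.
\end{proof}

\begin{proposition}\label{localprop}
The local estimate \eqref{local} holds.
\end{proposition}
\begin{proof}
Let $B$ be the unit ball. The hypotheses are symmetric in $\alpha,\beta$, so we may restrict to $s\le t$, where $|x-y|\approx t$.

Let $\kappa>0$. Apply Lemma \ref{sumS} with $Y=T$ on $O(T^{-3})$ balls. The part $t\approx T$ has norm $\lesssim T^{\kappa-3(\Sigma-2)_+}=T^{\min(\kappa,\gamma+3)}$, which is summable over dyadic $T\lesssim1$.

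Let $\kappa=0$. Then $\Sigma<2$, and $\alpha+\rho>\frac13$ by (E1). It suffices to sum over dyadic $U\ge1$ the norms
\[
n(P)=\|t^{2-3\Sigma}\one_{t\approx Us}\|_P,
\]
which are log-convex in $P$.

\emph{The case $\Sigma\le1$.} At each of $P_1,\dots,P_7$ one variable can be frozen. The condition $t\approx T$ then confines the other two to shells around it, which have bounded overlap as $T$ varies. Their reciprocal exponents add up to at least $1$, so the sum over $T$ costs nothing. Thus $U^{3\alpha+3\rho-1}n(P)$ is bounded at these points by \eqref{costs} with $W=1$.

The proof of Proposition \ref{block} now gives a point $P_0\le P$ at which this quantity is $\lesssim U^{\mu_0}$. The point $P$ lies on a segment joining $P_0$ to the triangle $P_1P_2P_3$, on which the quantity is $\lesssim1$. Hence $n(P)\lesssim U^{1-3\alpha-3\rho+\mu_0}$, and this exponent is negative.

\emph{The case $1<\Sigma<2$.} Here $\alpha\beta\rho>0$, and we argue as in \cite[Proposition 2.5]{CHJS}. Consider points with positive coordinates and the given value of $\Sigma$. If $\alpha=1$ or $\rho=1$, integrate out $x$ or $z$ and apply the Hardy--Littlewood--Sobolev inequality to get $n\lesssim U^{-2}$. By convexity this holds whenever $\alpha+\rho>1$. If $\beta=1$, integrating out $y$ gives $n\lesssim U^{1-3\alpha-3\rho}$.

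If $\alpha+\rho\le1$, move along the line on which $\Sigma$ and $\alpha/\rho$ are constant. The point $P$ lies between a point with $\beta=1$ and points with $\alpha+\rho$ just above $1$. So $n(P)\lesssim U^{1-3\alpha-3\rho+\eps}$ for any $\eps>0$, and this is summable for small $\eps$.
\end{proof}

\section{The weighted inequality}\label{weights}

\subsection{A model operator}
Fix a large constant $C$ and let $\Omega=\{C^{-1}\le|y|\le C\}$. For dyadic $U,W\gtrsim1$ and $\tau\le1$, put $\delta=\tau/W$ and
\[
\M g(\xi)=\frac1\delta\int_\Omega g(y)\one_{|\xi\cdot y-1/U|\le C\delta}\one_{|\hat\xi-\hat y|\le C\tau}\,dy,\qquad\xi\in\Omega .
\]
The kernel is symmetric, so taking adjoints exchanges $\beta$ and $\rho$. We consider two families. In the \emph{first}, $\tau=1$ and the index is $(U,W)$. In the \emph{second}, $U\approx1$ is fixed and the index is $(W,\tau)$.

Let $N(\beta,\rho_1,\rho_2)$ be the norm of $\M$ from $L^q$ to $L^{1/\rho_1}_{\hat\xi}L^{1/\rho_2}_{|\xi|}$. It is log-convex by H\"older's inequality. We write $N=N(\beta,\rho,\rho)$.

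\begin{lemma}\label{modelbounds}
Let $\beta+\rho\le1$. Then
\begin{align}
N&\lesssim\tau^{2\beta+2\rho}\delta^{\beta+\rho-1}&&\text{in both families},\label{m0}\\
N&\lesssim\min(W^{\lambda_1},U^{\lambda_1-\lambda_0}W^{\lambda_0})&&\text{in the first},\label{m1}\\
N&\lesssim W^{\lambda_0}\tau^{\lambda_0+4\beta+4\rho-2}&&\text{in the second},\label{m2}\\
N(\beta,\rho_1,\rho_2)&\lesssim\tau^{2\beta+2\rho_1}\delta^{\beta+\rho_2-1}&&\text{in the second, if }\rho_1,\rho_2\le1-\beta.\label{m3}
\end{align}
If $(\rho_1,\rho_2)$ is close to $(\rho,\rho)$ and the exponent of $\delta$ below is $\le0$, then in both families
\begin{equation}\label{m4}
N(\beta,\rho_1,\rho_2)\lesssim\begin{cases}\tau^{2(\rho_1-\beta)}U^{\beta+\rho_2-\rho_1}\delta^{3\beta+\rho_2-1},&0<\beta<\rho,\\
\tau^{2(\beta-\rho_1)}U^{\rho_2}\delta^{\beta+2\rho_1+\rho_2-1},&0<\rho<\beta.\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
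Put $O=(0,0,0)$, $I=(1,0,0)$, $J=(0,1,1)$, $H=(\frac13,\frac13,\frac13)$ and $V_\theta=(\theta,\theta,1-3\theta)$ for $0<\theta<\frac13$. We claim that
\[
N(O)\lesssim\delta^{-1},\qquad N(I),N(J)\lesssim\tau^2,\qquad N(V_\theta)\lesssim U^{1-3\theta},\qquad N(H)\lesssim1 .
\]
The first three bounds are read off the kernel. For the others, note that $\M g(\xi)$ is at most a constant times the average of $\Rad g(\hat\xi,a/|\xi|)$ over $|a-1/U|\le C\delta$. By \eqref{OS}, this function has norm $\lesssim|a|^{3\theta-1}$ at $V_\theta$, and the average of $|a|^{3\theta-1}$ is $\lesssim U^{1-3\theta}$. At $H$, use Lemma \ref{trace} for small $a$, and otherwise $V_{1/4}$ with H\"older's inequality on $\Omega$.

In the second family, for fixed $y$, the direction $\hat\xi$ lies in a cap of radius $O(\tau)$, and given $\hat\xi$, $|\xi|$ lies in an interval of length $O(\delta)$. So $N(0,\rho_1,\rho_2)\lesssim\tau^{2\rho_1}\delta^{\rho_2-1}$. Interpolating with $I$ gives \eqref{m3}, and interpolating $O,I,J$ gives \eqref{m0}.

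The remaining bounds come from the following combinations:
\begin{align*}
\eqref{m1}:\quad&4wV_{1/4}+3(M-w)H+(\beta-M)I+(\rho-M)J+(\lambda_1-w)O,\quad w=0\text{ or }\lambda_1-\lambda_0;\\
\eqref{m2}:\quad&4wV_{1/4}+(\beta-w)I+(\rho-w)J+\lambda_0O,\quad w=\tfrac12(1-\beta-\rho-\lambda_0);\\
\eqref{m4}:\quad&wV_{\beta/w}+(\rho_1-\beta)J+(1-3\beta-\rho_2)O,\quad w=4\beta+\rho_2-\rho_1,\quad\text{if }\beta<\rho,\\
&wV_{\rho_1/w}+(\beta-\rho_1)I+(1-\beta-2\rho_1-\rho_2)O,\quad w=3\rho_1+\rho_2,\quad\text{if }\rho<\beta.
\end{align*}
In the first line the total weight may exceed $1$. In that case divide by it and use H\"older's inequality on $\Omega$.
\end{proof}

\begin{proposition}\label{model}
Let $\beta,\rho,\mu,\nu>0$, $\frac13\le\beta+\rho<1$, $\nu\ge\lambda$ and $\mu+\nu\ge\lambda_1$. In each family, the operators $\M^\sharp=U^{-\mu}W^{-\nu}\M:L^q\to L^r$ are separated, and so are their adjoints.
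\end{proposition}
\begin{proof}
The hypotheses are symmetric in $\beta,\rho$, so it suffices to treat $\M^\sharp$.

\smallskip\noindent\textbf{The case $\nu=\lambda_0$.}
Here $\lambda=\lambda_0>0$, which forces $\beta\ne\rho$, and $\mu\ge\lambda_1-\lambda_0=M$. Estimate \eqref{m4} holds for all $(\rho_1,\rho_2)$ near $(\rho,\rho)$. At the center it gives $\|\M^\sharp\|\lesssim U^{M-\mu}\tau^{\lambda_0+4\beta+4\rho-2}\lesssim1$. Varying $\rho_2$ multiplies the bound by a power of $\delta U$. Varying $\rho_1$ multiplies it by a power of $\tau^2/U$ if $\beta<\rho$, and of $W$ if $\rho<\beta$. In either family these two monomials are independent, so (S1) applies.

\smallskip\noindent\textbf{The case $\nu>\lambda_0$, second family.}
Since $\nu\ge2-4\beta-4\rho$, the bound \eqref{m3} at the center gives $\|\M^\sharp\|\lesssim(W\tau)^{3\beta+3\rho-1}\le\Delta$, where $\Delta=\max(1,W\tau)^2$. Varying $\rho_1$ and $\rho_2$ shows that the $\M^\sharp/\Delta$ are separated. By \eqref{m2} we also have $\|\M^\sharp\|\lesssim(W\tau)^{\lambda_0-\nu}$. Hence $\|\M^\sharp\|\lesssim\Delta^{-\eps}$, and (S2) applies.

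\smallskip\noindent\textbf{The case $\nu>\lambda_0$, first family.}
Put $\Delta=\max(U/W,W/U)$ and $d=\max(1/U,1/W)$. By \eqref{m1}, $\|\M^\sharp\|\lesssim\Delta^{-\eps}$. Moreover $\M^\sharp\le\Delta\,d^{\mu+\nu}\A_d$, where $\A_d$ has kernel $d^{-1}\one_{|\xi\cdot y|\le2Cd}$ on $\Omega\times\Omega$. If the operators $d^{\mu+\nu}\A_d$ are separated in $d$, then the $\M^\sharp/\Delta^2$ are separated in $(U,W)$, and (S2) finishes the proof.

Let $\A_d'$ denote $\A_d$ with a larger constant $C$. By \eqref{m1} with $U=W=1/d$, we have $\|\A_d'\|\lesssim d^{-\mu-\nu}$. For $|w|\le cd$ with $c$ small, $\A_dg(\xi)\le\A_d'g(\xi+w)$. For $d_1\le d$, the average of $\A_{d_1}g_1(\xi-w)$ over these $w$ is $\lesssim\A_d'g_1(\xi)$. Therefore, for $g,g_1$ of norm at most $1$,
\[
\int(\A_dg)^{r-1}\A_{d_1}g_1\lesssim\int(\A_d'g)^{r-1}\A_d'g_1\lesssim d^{-r(\mu+\nu)}.
\]
It follows that $\int\min(d^{\mu+\nu}\A_dg,\ d_1^{\mu+\nu}\A_{d_1}g_1)^r\lesssim(d_1/d)^{\mu+\nu}$, as required.
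\end{proof}

\subsection{The estimate with the slow particle frozen}

\begin{proposition}\label{frozen}
If $\beta+\rho\le1$, $\lambda_0=0$, $\mu>0$ and $\mu\ge\lambda_1$, then
\[
\big\||x-y|^{1-3\beta-\mu}s^{1-3\rho+\mu}\big\|_{(0,\beta,\rho)}<\infty .
\]
\end{proposition}
\begin{proof}
Freeze $x=0$ and decompose dyadically, with $|y|\approx R$, $|z|\approx Z$ and $U=R/Z\gtrsim1$. Rescale $y$ and $z$ to unit size, preserving the norms of $g$ and $h$, and put $\xi=z/|z|^2$. Each piece is then dominated by a constant times $U^{-\mu}\M_0$, where $\M_0$ has kernel $\delta_0(\xi\cdot y-1/U)$ on $\Omega\times\Omega$. The bounds at $I,J,H,V_\theta$ hold for $\M_0$ with $\tau=1$, by the same proof. So do all combinations that give no weight to $O$.

In particular $\|\M_0\|\lesssim U^{\lambda_1}$ by \eqref{m1}. If $\mu>\lambda_1$, we can sum in $R,Z$ because $\frac1q+\frac1{r'}\ge1$.

Let $\mu=\lambda_1>0$. The segment through $(\beta,\rho)$ on which $\lambda_1$ is constant joins the diagonal $\beta=\rho\in[\frac14,\frac13)$ to one of the edges $\{3\beta+\rho=1,\ 0<\beta\le\frac14\}$ and $\{\beta+3\rho=1,\ 0<\rho\le\frac14\}$. By \eqref{holder}, it suffices to treat the diagonal and the edges.

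On an edge, with $\beta\ne\rho$, use \eqref{m4}, and vary $(\rho_1,\rho_2)$ along the line on which the exponent of $\delta$ vanishes. The bound is $U^{\lambda_1}$ at the center and varies by a power of $U$. By (S1), the pieces with a given $Z$ are separated. Pieces with different $Z$ have outputs with disjoint supports. The same holds for the adjoints, with $R$ in place of $Z$, and Lemma \ref{cotlar}(b) applies.

On the diagonal we have $q=r'$ and $3<r\le4$, and the claim follows from
\[
\int_{\Sp^2}\int_\R|a|^{r-4}|\Rad g(\omega,a)|^r\,da\,d\omega\lesssim\int_{\Sp^2}\int_\R\zeta^2|\mathcal Fg(\zeta\omega)|^r\,d\zeta\,d\omega\lesssim\|g\|_{r'}^r ,
\]
where $\mathcal F$ is the Fourier transform. The second step is the Hausdorff--Young inequality. The first uses the fact that $\Rad g(\omega,\cdot)$ has Fourier transform $\mathcal Fg(\zeta\omega)$, together with Pitt's inequality on $\R$ (see \cite{BH}):
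\[
\||a|^{-\theta}\mathcal F\phi\|_r\lesssim\||\zeta|^{\theta+1-2/r}\phi\|_r,\qquad2\le r<\infty,\quad0\le\theta<1/r .
\]
We apply it with $\theta=4/r-1$.
\end{proof}

\subsection{Decomposition of the operator}
From now on assume (A), (B), (E), and that (C) holds strictly. We prove that $\|\K\|_P<\infty$. Let $f,g,h$ have norm $1$.

For dyadic $R\ge1$ put $A_R=\{R\le\jb v<2R\}$. Decompose $x\in A_X$, $y\in A_R$, $z\in A_Z$, and let $f_X,g_R,h_Z$ be the norms of $f,g,h$ on these shells. On the support of $\K\,d\Gamma$ we have $X\le R$, and $Z\le2R$ by conservation of energy.

For $1\le Y\lesssim R$ we claim that
\begin{equation}\label{lump}
\big\|Y^k\jb y^{-m}|x-y|^{\gamma-1}\one_{|x|,|z|\lesssim Y}\one_{y\in A_R}\big\|_P\lesssim Y^{3\alpha-\nu}(Y/R)^{\mu-\mu_0}.
\end{equation}
If $R\approx Y$, this is Proposition \ref{localprop} after scaling. If $R$ is much larger than $Y$, then $t\approx|x-y|\approx R$ and it is Lemma \ref{sumS}. Note that $\mu>\mu_0$, by (B) and the strict form of (C).

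We treat the regions $Z\le4X$ and $Z\ge8X$ separately.

\subsection{The region $Z\le4X$}
By \eqref{lump} with $Y=X$, this region contributes at most a constant times
\[
\sum_{X\le R}X^{-\eta}(X/R)^\eps f_Xg_R .
\]
The sum is bounded if $\eta>0$ or $\alpha+\beta\le1$.

Otherwise (E4) gives $\Sigma\le2$ and $k+\rho>0$. For $Z\le X/8$ we have $s\approx X$ and $t\approx R$. Apply Proposition \ref{block} at the point $(\alpha,\beta,0)$, with $(0,1)$ in place of $(\mu,\nu)$, and then H\"older's inequality in $z$. The piece $(X,R,Z)$ has norm $\lesssim(X/R)^\mu(Z/X)^{k+3\rho}$. For $Z\approx X$ use \eqref{lump}. The region therefore contributes
\[
\lesssim\sum(X/R)^\eps(Z/X)^\eps f_Xg_Rh_Z,
\]
which is bounded because $\frac1p+\frac1q+\frac1{r'}=3-\Sigma\ge1$.

\subsection{The region $Z\ge8X$}
Here $s\approx Z$ and $|x-y|\approx R$. With $U=R/Z$ and $W=Z/X$,
\begin{equation}\label{Ksize}
\K\lesssim X^{-\eta}U^{-\mu}W^{-\nu}\cdot X^{-3\alpha}R^{1-3\beta}Z^{1-3\rho}.
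\end{equation}
There are four cases.

\smallskip\noindent\textbf{Case 1: $\nu=0$.}
Then $\lambda_0=0$. By (E3), $\beta+\rho\le1$, and either $l>3\alpha$ or $\alpha=0$. Hence $\|\jb x^{-l}f\|_1\lesssim1$. Since $\K\lesssim\jb x^{-l}|x-y|^{1-3\beta-\mu}s^{1-3\rho+\mu}$, Proposition \ref{frozen} applies.

\smallskip\noindent\textbf{Case 2: $\nu>0$ and $\beta+\rho\ge1$.}
The indicator of the piece $(X,R,Z)$ has norm $\lesssim R^2/Z$ at $P_2$ and $\lesssim Z^2/R$ at $P_3$. The point $P$ dominates a convex combination of these two. By \eqref{holder} and \eqref{Ksize}, the region contributes $\lesssim\sum X^{-\eta}U^{-\mu}W^{-\nu}f_Xg_Rh_Z$. This is bounded because $\eta>0$ or $\Sigma\le2$.

\smallskip\noindent\textbf{Case 3: $\nu\ge3\alpha$ and $\beta+\rho<1$.}
Drop the weight $\jb x^{-l}$ and use \eqref{lump} with $Y=Z$. The region contributes $\lesssim\sum_{Z\le2R}(Z/R)^\eps g_Rh_Z\lesssim1$.

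\smallskip\noindent\textbf{Case 4: $0<\nu<3\alpha$ and $\beta+\rho<1$.}
Decompose further. Assign $\tau=1$ to the set $\{t>s/4\}$, and each dyadic $\tau<1$ to the set $\{\tau s/4<t\le\tau s/2\}$. Then $t\approx\tau R$, and $U\approx1$ if $\tau<1$. Let $\one_{\mathbf j}$ be the indicator of the piece $\mathbf j=(X,R,Z,\tau)$, and define $L_{\mathbf j}[\phi]$ by
\[
\int h\,L_{\mathbf j}[\phi]g\,dz=U^{-\mu}W^{-\nu}X^{-3}R^{1-3\beta}Z^{1-3\rho}\int\one_{\mathbf j}\,\phi(x)g(y)h(z)\,d\Gamma .
\]
Put $\phi_X=X^{3/p}f\one_{A_X}/f_X$ when $f_X\ne0$, and $L_{\mathbf j}=L_{\mathbf j}[\phi_X]$. By \eqref{Ksize}, we must bound
\begin{equation}\label{goal}
\sum_{\mathbf j}X^{-\eta}f_XL_{\mathbf j}:L^q\to L^r .
\end{equation}

\emph{Reduction to $\phi=1$.} Since $1-3\beta-\rho\le\nu<3\alpha$ and (C) is strict, the hypotheses of Propositions \ref{block} and \ref{block2} remain true when $p$ is replaced by a slightly smaller $p_0>1$, with $\mu,\nu$ unchanged. These propositions give $\|L_{\mathbf j}[\psi]\|\lesssim X^{-3/p_0}\|\psi\|_{p_0}$. With $\vartheta=p_0/p<1$, H\"older's inequality gives
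\begin{equation}\label{reduce}
L_{\mathbf j}g\le\big(L_{\mathbf j}[\phi_X^{1/\vartheta}]g\big)^\vartheta\big(L_{\mathbf j}[1]g\big)^{1-\vartheta},\qquad\|L_{\mathbf j}[\phi_X^{1/\vartheta}]\|\lesssim1 .
\end{equation}
If $p=\infty$, simply $L_{\mathbf j}\le L_{\mathbf j}[1]$. The same holds for the adjoints.

\emph{Comparison with the model.} For given $y,z$, the variable $x$ ranges over a plane at distance $|z\cdot(y-z)|/t$ from the origin. Integrating over $|x|\le2X$ therefore produces a kernel $\lesssim X^2t^{-1}\one_{|z\cdot(y-z)|\le2Xt}$. Also $|\hat y-\hat z|\lesssim\tau$. Rescale $y$ by $R$ and $z$ by $Z$, preserving the norms of $g$ and $h$, and put $\xi=z/|z|^2$. In these variables
\[
L_{\mathbf j}[1]\lesssim U^{-\mu}W^{-\nu}\M=\M^\sharp .
\]
We split the indices into those with $\tau=1$ and, for $\tau<1$, finitely many classes with fixed $U$. Each class corresponds to one family of model operators and is summed separately.

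\emph{Summation when $\beta\rho>0$.} Operators with different $Z$ have outputs with disjoint supports. For fixed $Z$, the change of variable in $z$ is the same for all $\mathbf j$, and $(U,W,\tau)$ determines $\mathbf j$. So Proposition \ref{model}, \eqref{reduce} and (S3) show that the $L_{\mathbf j}$ are separated. The same argument with $R$ in place of $Z$ applies to the adjoints. Since $1<q<r<\infty$ and $X^{-\eta}f_X\le1$, Lemma \ref{cotlar}(b) bounds \eqref{goal}.

\emph{Summation when $\beta\rho=0$.} Suppose $\beta=0$; the case $\rho=0$ is the same with adjoints. Then $\frac13<\rho<1$ by (E1), and $\lambda=1-\rho$. By \eqref{m0}, $\|\M^\sharp\|\lesssim U^{-\mu}\tau^{3\rho-1}W^{\lambda-\nu}$. So \eqref{reduce} gives
\[
\|L_{\mathbf j}\|\lesssim(\tau/U)^\eps W^{-\eps(\nu-\lambda)}.
\]
If $\nu>\lambda$ or $\eta>0$, this is summable against $X^{-\eta}g_Rh_Z$.

Otherwise (E4) gives $\Sigma\le1$, that is, $p\le r$. Fix $R,Z,\tau$. Varying $\rho$ in \eqref{m0} changes the bound by a power of $W$. By (S1) and (S3), the operators $(\tau/U)^{-\eps}L_{\mathbf j}$, indexed by $X$, are uniformly separated. Lemma \ref{cotlar}(a) gives
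\[
\Big\|\sum_Xf_XL_{\mathbf j}g\Big\|_r\lesssim(\tau/U)^\eps g_R\Big(\sum_Xf_X^r\Big)^{1/r}\le(\tau/U)^\eps g_R .
\]
This is summable against $h_Z$ over $R,Z,\tau$. The proof that $\|\K\|_P<\infty$ is complete.

\subsection{Proof of Theorems \ref{young} and \ref{general}}
Section \ref{nec} and the present section prove Theorem \ref{general}(b). For part (a), we show that (A), (B) and (E) imply the strict form of (C).

If $\Sigma\ge1$, this follows from $\alpha+\rho>0$, $\beta+\rho>0$ and $\mu>0$.

If $\gamma\le1$, then $\kappa\ge0$ gives $\Sigma\ge\frac23$, with equality only if $\kappa=0$. Hence $\Sigma+\alpha+\rho>1$ and $\Sigma+\beta+\rho>1$, by (A) and (E1). The third inequality is strict if $\alpha+2\beta+\rho\ge1$, because $\mu>0$. Otherwise $\beta<\frac13\le\alpha+\rho$, and
\[
\mu+\alpha+2\beta+\rho-1=m+(1-\gamma)+(\alpha+\rho-\beta)>0 .
\]

For Theorem \ref{young}, take $\Sigma=1$ and $m=k$. Then
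\[
\kappa=\gamma,\quad\alpha+\rho=\frac1q,\quad\beta+\rho=\frac1p,\quad\eta=l-\gamma,\quad\nu=\frac3{p'}-\gamma,\quad\mu=k-\gamma-1+\frac3q .
\]
Conditions (A) and (E1) become (i), and $\nu\ge\lambda$ becomes (ii). The inequality $\eta\ge0$ and (E3) become (iii). The remaining inequalities of (B) become (iv), while (E2) and (E4) hold automatically. \qed

\end{document}
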